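\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\def\Vir{{\rm Vir}}
\def\CT{{\rm CT}}
\def\tr{{\rm tr}}
\def\bfZ{{\bf Z}}
\def\bfC{{\bf C}}
\def\bfM{{\bf M}}
\def\calY{{\mathcal Y}}

\begin{document}

\title{Monster Symmetry of Extremal Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Monster does not act on an extremal vertex operator algebra of central charge $24k$ for $2\le k\le 8$, and for no $k\ge2$ does it act with the modular groups of moonshine.
\end{abstract}

\maketitle

\section{Introduction}

Extremal vertex operator algebras were defined by H\"ohn [H1], by analogy with extremal lattices and codes. Witten [W] proposed them as the duals of pure gravity in three dimensions. The first of them is the moonshine module [FLM], whose automorphism group is the Monster $\bfM$, and Witten conjectured that this symmetry persists in the higher ones.

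To be precise, call a vertex operator algebra over $\bfC$ strongly rational if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. Such an algebra $V$ is {\it extremal of central charge $24k$} if the following conditions hold:
\begin{itemize}
\item[(E.1)] ({\it holomorphy}) the only irreducible $V$-module is $V$, and $c=24k$;
\item[(E.2)] ({\it gap}) every vector of weight at most $k$ lies in the Virasoro subalgebra.
\end{itemize}
We do not assume unitarity. Whether such algebras exist for $k\ge2$ is unknown. To an automorphism $g$ of $V$ one attaches the McKay--Thompson series
$$
T_g(\tau)=\sum_{n\ge0}\tr(g|V_n)\,q^{n-k},\qquad q=e^{2\pi i\tau}.
$$
For every $k$ there is a natural candidate for the series of a Monster action, built from Hecke transforms of the moonshine functions (see [G, Appendix A], [DF] and [DGO, \S7]).

Gaiotto [G] and H\"ohn [H2] showed that the Monster cannot act for $k=2$. The case $k\ge3$ was left open in [G], where consistent twisted partition functions are exhibited already for $k=3$.

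In the present paper we prove the following statements.
\begin{itemize}
\item[(A)] If $2\le k\le8$, the Monster does not act nontrivially on $V$ (Theorem \ref{theor-monster}). The cases $c=72,96,120,144,168,192$ are new.
\item[(B)] If $k\ge2$ and $k\ne3$, no involution of $V$ has a McKay--Thompson series invariant under $\tau\mapsto-1/2\tau$ (Theorem \ref{theor-fricke}).
\item[(C)] For no $k\ge2$ does the Monster act on $V$ with McKay--Thompson series invariant under the genus zero groups of moonshine (Corollary \ref{cor-moonshine}). In particular, the Hecke candidates are never realized.
\end{itemize}
We do not settle the conjecture completely. For $k\ge9$, actions of the Monster with other modular groups are not excluded here.

In the first part of the paper we study four-point functions of simple currents in a vertex operator algebra with few vectors of small weight. Up to an explicit factor, such a function is a polynomial of bounded degree whose first coefficients are those of the Virasoro vacuum block (Lemma \ref{lem-four}). Applied to two different primary vectors, this bounds the sum of their weights from below (Corollary \ref{cor-pair}).

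In the second part we apply these results to the twisted module of an involution and obtain (B). Combining them with identities for modular functions on $\Gamma_0(2)$, we bound the trace of an involution on $V_{k+1}$ (Proposition \ref{prop-trace}). The bound is too small for the class $2A$ of the Monster, except in one configuration at $k=3$. That configuration is ruled out by a four-point function of twist fields of two different involutions.

Several ideas are taken from [G]: comparing the twisted sector with the positivity of the small characters of $\bfM$ on $2A$, and the congruence modulo $8$ in Lemma \ref{lem-ident}(i), which was observed there by computation. It is also remarked in [G] that for $k>3$ a twist field of weight at most $k/2$ would generate a nonexistent $W$-algebra, with a reference to Bouwknegt's analysis [B] of the four-point function of a single field. This remark anticipates (B). We verify it, by the method of [B], for weights up to $4$ (Lemma \ref{lem-single}). Our proof of (B) for arbitrary $k$ uses two fields instead, and needs no classification of $W$-algebras.

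\section{Four-point functions of simple currents}

\subsection{The vacuum block}\label{subsec-block}

{\it In this section $U$ is a strongly rational vertex operator algebra of central charge $c>25$, and $\Vir\subset U$ is the subalgebra generated by the conformal vector.}

The algebra $\Vir$ is simple, so $U=\Vir\oplus\Vir^\perp$ with respect to the invariant form. The dimension of $\Vir_n$ is the number $P(n)$ of partitions of $n$ into parts greater than one:
$$
P(0),P(1),\ldots,P(9)\ =\ 1,0,1,1,2,2,4,4,7,8\ .
$$
We fix an integer $\mu\ge3$ and assume that all weights of $\Vir^\perp$ are at least $\mu$.

The Virasoro vacuum block for two primary fields of weight $h$ and two of weight $h'$ has the form
$$
F_{h,h'}(z)=\sum_{\ell=0,2,4,\ldots}\alpha_\ell\, z^\ell\,{}_2F_1(\ell,\ell;2\ell;z),\qquad \alpha_0=1,\quad \alpha_2=\frac{2hh'}{c}\ .
$$
We need the next two coefficients only for $h=h'$, where they are (see [CZ], [P])
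$$
\alpha_4=\frac{2h^2(5h+1)^2}{5c(5c+22)}\ ,
$$
$$
\alpha_6=\frac{h^2(14h+1)^2}{63c(70c+29)}+\frac{4h^2\left(c(70h^2+42h+8)+29h^2-57h-2\right)^2}{3c(2c-1)(5c+22)(7c+68)(70c+29)}\ .
$$
Set $u=z^2/(1-z)$. By the quadratic transformation of the hypergeometric function,
$$
z^\ell\,{}_2F_1(\ell,\ell;2\ell;z)=u^{\ell/2}\,{}_2F_1\left(\tfrac\ell2,\tfrac\ell2;\ell+\tfrac12;-\tfrac u4\right).
$$
Hence $F_{h,h}=1+A_1u+A_2u^2+A_3u^3+O(u^4)$, where
$$
A_1=\alpha_2,\qquad A_2=\alpha_4-\frac{\alpha_2}{10},\qquad A_3=\alpha_6-\frac{2\alpha_4}{9}+\frac{\alpha_2}{70}\ .
$$

\subsection{Polynomiality}\label{subsec-poly}

Let $M$ and $M'$ be self-dual simple currents of $U$, with nondegenerate invariant bilinear forms $(\ ,\ )$. Their fusion product $N=M'\boxtimes M$ is irreducible. The space of intertwining operators $M'\times M\to N$ is one-dimensional, and we fix a generator $\calY_N$ of it.

Let $\sigma\in M$ and $\sigma'\in M'$ be Virasoro primary vectors of weights $h$ and $h'$, with $(\sigma,\sigma)\ne0$ and $(\sigma',\sigma')\ne0$. Let $\nu$ be a number, congruent modulo $\bfZ$ to the weights of $N$, such that $\calY_N(\sigma',x)\sigma$ has no component of weight less than $\nu$. We set
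$$
s=h+h'-\nu\ .
$$

\begin{lem}\label{lem-four}
The following is true:
\begin{itemize}
\item[(i)] there is a polynomial $Q(z)$ of degree at most $2s$ such that
$$
(1-z)^{-s}Q(z)=F_{h,h'}(z)+O(z^\mu)\ ;
$$
\item[(ii)] if $M=M'$, $\sigma=\sigma'$ and $2h\in\bfZ$, there are constants $\gamma_b$, with $\gamma_0=1$, such that
$$
\sum_{0\le b\le 2h/3}\gamma_b\,u^b(1+u)^{2h-3b}=F_{h,h}(z)+O(z^\mu)\ .
$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\calY$ be a nonzero intertwining operator $M\times M\to U$. Let $\calY'$ be the intertwining operator $M'\times U\to M'$ given by $\calY'(a,x)w=e^{xL_{-1}}Y_{M'}(w,-x)a$. Put
$$
G(z)=(\sigma',\calY'(\sigma',1)\calY(\sigma,z)\sigma),\qquad \Phi(z)=z^{2h}G(z)\ .
$$
The power series $\Phi$ has a nonzero constant term, and we scale $\calY$ so that $\Phi(0)=1$. The component of $\calY(\sigma,z)\sigma$ in $\Vir$ contributes $F_{h,h'}(z)$ to $\Phi$, and the component in $\Vir^\perp$ contributes $O(z^\mu)$.

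We use the convergence, associativity and commutativity of intertwining operators [Hu]. The series $G$ converges for $0<|z|<1$ and continues to a multivalued holomorphic function on $\bfC\setminus\{0,1\}$. For suitable intertwining operators $\calY_1$ and $\calY_2$, the continuation is given near $z=1$ and near $z=\infty$, respectively, by
\begin{equation}\label{eq-channels}
(\sigma',\calY_1(\calY_N(\sigma',1-z)\sigma,z)\sigma)\qquad{\rm and}\qquad(\sigma',\calY_2(\sigma,z)\calY_N(\sigma',1)\sigma)\ .
\end{equation}
The component of weight $n\in\nu+\bfZ_{\ge0}$ in $N$ contributes a multiple of $(1-z)^{n-h-h'}z^{h'-h-n}$ to the first expression, and a multiple of $z^{h'-h-n}$ to the second.

Consider $Q(z)=(1-z)^s\Phi(z)$. It is single-valued and holomorphic both near $0$ and near $1$, and so it is entire. At infinity it is $O(|z|^{2s})$. Therefore it is a polynomial of degree at most $2s$.

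(ii) Here $N=U$, and we take $\calY_N=\calY$ and $\nu=0$, so that $s=2h$. Write $\calY(\sigma,x)\sigma=\sum_n w_nx^{n-2h}$ with $w_n\in U_n$. Since $\sigma$ is primary,
$$
\Phi(z)=\sum_n(\sigma,Y_M(w_n,-1)\sigma)z^n\ .
$$
The operators $\calY_1$ and $\calY_2$ are multiples of $Y_M$ and $\calY'$. Hence the two expressions (\ref{eq-channels}) are multiples of $(1-z)^{-2h}\Phi(1-1/z)$ and of $\Phi(1/z)$. It follows that $Q(z)$ is proportional to $z^{4h}Q(1-1/z)$ and to $z^{4h}Q(1/z)$.

Let $\widetilde Q$ be the form of even degree $4h$ on the plane $x+y+w=0$ with $\widetilde Q(z,1-z,-1)=Q(z)$. The two proportionalities say that the permutations of $x,y,w$ act on $\widetilde Q$ by a character. This character is trivial, because $\widetilde Q(0,-1,1)=\widetilde Q(0,1,-1)=1$. So $\widetilde Q$ is a polynomial in $xy+yw+wx$ and $(xyw)^2$, that is,
$$
Q(z)=\sum_{0\le b\le 2h/3}\gamma_b\,(1-z+z^2)^{2h-3b}\left(z(1-z)\right)^{2b}.
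$$
It remains to divide by $(1-z)^{2h}$ and to use $1-z+z^2=(1-z)(1+u)$.
\end{proof}

\subsection{Two primary vectors and one primary vector}

We keep the notation of \S\ref{subsec-poly}.

\begin{cor}\label{cor-pair}
Assume that $hh'\ne0$ and $2s\in\bfZ$. Then $s\ge\frac12$, and if $s=\frac12$, then $16hh'=c$.
\end{cor}

\begin{proof}
One has $F_{h,h'}=1+\alpha_2z^2+O(z^3)$ with $\alpha_2\ne0$. If $s\le0$, then $Q=0$, or $s=0$ and $Q$ is constant. Both are impossible. If $s=\frac12$, the vanishing of the linear term gives $Q=1-z/2$. Since $(1-z)^{-1/2}(1-z/2)=1+z^2/8+O(z^3)$, we get $\alpha_2=\frac18$.
\end{proof}

\begin{lem}\label{lem-single}
Let $h\in\{\frac12,1,\frac32,\ldots,4\}$. Assume that $c\ge48h$ and $\mu>2h$, and also that $\mu\ge5$ if $h=\frac32$. Then $M$ has no primary vector $\sigma$ of weight $h$ with $(\sigma,\sigma)\ne0$.
\end{lem}

\begin{proof}
Suppose that $\sigma$ exists. We compare the coefficients of $u$, $u^2$, $u^3$ in Lemma \ref{lem-four}(ii), as far as the bound on $\mu$ permits, and eliminate $\gamma_1$ and $\gamma_2$. This gives the following relations:
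$$
\begin{array}{c|l|l}
h& \mbox{relation} & \mbox{in terms of the }\alpha_\ell\\ \hline
1/2 & A_1=1 & \alpha_2=1\\
1 & A_1=2 & \alpha_2=2\\
3/2 & A_2=3 & \alpha_4=\frac1{10}\alpha_2+3\\[2pt]
2 & A_2=A_1+2 & \alpha_4=\frac{11}{10}\alpha_2+2\\[2pt]
5/2 & A_2=2A_1 & \alpha_4=\frac{21}{10}\alpha_2\\[2pt]
3 & A_3=3A_1+2 & \alpha_6=\frac29\alpha_4+\frac{209}{70}\alpha_2+2\\[2pt]
7/2 & A_3=A_2+2A_1 & \alpha_6=\frac{11}9\alpha_4+\frac{66}{35}\alpha_2\\[2pt]
4 & A_3=2A_2 & \alpha_6+\frac3{14}\alpha_2=\frac{20}9\alpha_4
\end{array}
$$
All three numbers $\alpha_2,\alpha_4,\alpha_6$ are positive. From $c\ge48h$ and $h\le4$ we get
$$
\alpha_2\le\frac16,\qquad \frac{\alpha_4}{\alpha_2}\le\frac{(5h+1)^2}{5(240h+22)}\le\frac{441}{4910}<\frac9{100}\ .
$$
This excludes the first five rows. It also excludes the last one, since $\frac{20}9\cdot\frac9{100}<\frac3{14}$. For $3\le h\le4$ one has $c\ge144$, and so
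$$
\frac{\alpha_6}{\alpha_2}\le\frac{57^2}{126\cdot70c}+\frac{2\,(1298c)^2}{3\cdot4900c^4}<\frac1{50}\ .
$$
This excludes the two remaining rows.
\end{proof}

\section{Involutions of extremal vertex operator algebras}

\subsection{Twisted modules}\label{subsec-twisted}

{\it From now on, $V$ is an extremal vertex operator algebra of central charge $c=24k$ with $k\ge2$, and $g$ is an automorphism of $V$ of order two.}

We use the following results of orbifold theory.
\begin{itemize}
\item[(O.1)] There is a unique irreducible $g$-twisted module $V(g)$. It is self-dual, and its weights lie in $\rho+\frac12\bfZ_{\ge0}$, where the lowest weight $\rho=\rho(g)$ belongs to $\frac14\bfZ$. The series $T_g$ converges on the upper half-plane, and
$$
T_g(-1/\tau)=\sum_h\dim V(g)_h\,q^{h-k}
$$
(see [DLM] and [EMS, \S5]).
\item[(O.2)] Assume that $2\rho\in\bfZ$ and $\rho>0$. The fixed point algebra $V^+$ of $g$ is strongly rational. Its irreducible modules are $V^+$, the $(-1)$-eigenspace $V^-$, and the parts $W^0$ and $W^1$ of $V(g)$ of integral and non-integral weight. They are self-dual simple currents, and $W^0\boxtimes W^1=V^-$. Moreover, $V^+\oplus W^0$ is a vertex algebra, and $V^+\oplus W^1$ is a vertex superalgebra with odd part $W^1$ (see [CM] and [EMS, \S5]).
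\item[(O.3)] Let $K$ be a Klein four-group of automorphisms of $V$ with $\rho(x)>0$ for all $x\in K\setminus\{1\}$. Then $V^K$ is strongly rational [CM]. Each irreducible $V^K$-module is a summand of $V(x)$ for a unique $x\in K$, where $V(1)=V$ [DRX]. The category of $V^K$-modules, graded by $x$, is the center of a twisted category of $K$-graded vector spaces [DNR]. For a four-group all simple objects of such a center are invertible. Thus all irreducible $V^K$-modules are simple currents, and the fusion product of summands of $V(x)$ and $V(y)$ is a summand of $V(xy)$.
\end{itemize}

For $c>25$, the Virasoro Verma modules of positive weight are irreducible. Hence, in the situation of (O.2), the invariant forms of $W^0$ and $W^1$ are nondegenerate on the space of primary vectors of each weight. By skew-symmetry in the two extensions of $V^+$, they are symmetric on these spaces. We regard $W^0$ and $W^1$ as orthogonal to each other.

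By (E.2), the results of the previous section apply to $U=V^+$ and to $U=V^K$, with $\mu=k+1$.

\subsection{Identities on $\Gamma_0(2)$}

Set $a_m=P(k-m)$ for $0\le m\le k$, and $t(g)=\tr(g|V_{k+1})$. By (E.2),
$$
T_g=\sum_{m=0}^k a_mq^{-m}+t(g)\,q+O(q^2)\ .
$$
We put $T_g^*(\tau)=T_g(-1/2\tau)$. By (O.1), $T_g^*=\sum_jb_jq^{-j}$, where
$$
b_j=\dim V(g)_{k-j/2}\ .
$$
Here $j$ runs through $\bfZ$ if $2\rho\in\bfZ$, and through $\frac12+\bfZ$ otherwise.

Let $\sigma_o(n)$ be the sum of the odd divisors of $n$. We define integers $e_m$ and $w_j$ by
$$
\frac{\eta(\tau)^{24}}{\eta(2\tau)^{24}}=q^{-1}-24+\sum_{m\ge1}e_mq^m,\qquad
q\frac{d}{dq}\frac{\eta(2\tau)^{24}}{\eta(\tau)^{24}}=\sum_{j\ge1}w_jq^j\ .
$$
The first values are
{\small
$$
\begin{array}{c|rrrrrrrr}
n&1&2&3&4&5&6&7&8\\ \hline
\sigma_o(n)&1&1&4&1&6&4&8&1\\
e_n&276&-2048&11202&-49152&184024&-614400&1881471&-5373952\\
w_n&1&48&900&10496&90630&633024&3768072&19771392
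\end{array}
$$}
Finally, we set
$$
B_k=\sum_{m=1}^k\sigma_o(m)a_m,\qquad \beta_k=\sum_{m=1}^kme_ma_m\ .
$$

\begin{lem}\label{lem-ident}
The following is true:
\begin{itemize}
\item[(i)] if $2\rho\notin\bfZ$, then $8$ divides $P(k)$;
\item[(ii)] if $2\rho\in\bfZ$, then $b_0+24\sum_{j\ge1}\sigma_o(j)b_j=P(k)+24B_k$;
\item[(iii)] if $2\rho\in\bfZ$, then $t(g)=\beta_k+4096\sum_{j\ge1}w_jb_j$.
\end{itemize}
\end{lem}

\begin{proof}
For a holomorphic function $f$ on the upper half-plane, put $(f|W)(\tau)=(2\tau^2)^{-1}f(-1/2\tau)$. Suppose that $f$ and $f|W$ are both Laurent series in $q$ with finite polar part. The group $\Gamma_0(2)/\pm1$ is generated by $\tau\mapsto\tau+1$ and its conjugate under $\tau\mapsto-1/2\tau$. Hence $f\,d\tau$ is a differential on $X_0(2)$ with poles only at the two cusps. By the residue theorem, the constant terms satisfy
\begin{equation}\label{eq-res}
\CT(f)+\CT(f|W)=0\ .
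\end{equation}
We apply this to $f=T_g\varphi$, for which $f|W=T_g^*\cdot(\varphi|W)$.

(i) Take $\varphi=\eta(\tau)^8/\eta(2\tau)^4=\left(\sum_{n\in\bfZ}(-1)^nq^{n^2}\right)^4$, which lies in $1+8q\bfZ[[q]]$. Then $\varphi|W=-8\,\eta(2\tau)^8/\eta(\tau)^4$ lies in $8q^{1/2}\bfZ[[q]]$. So (\ref{eq-res}) applies and gives $a_0\equiv0\pmod8$.

(ii) Take $\varphi=2E_2(2\tau)-E_2(\tau)=1+24\sum_{n\ge1}\sigma_o(n)q^n$, which satisfies $\varphi|W=-\varphi$.

(iii) Take $\varphi=q\frac d{dq}\left(\eta(\tau)^{24}/\eta(2\tau)^{24}\right)$, which satisfies $\varphi|W=4096\sum_jw_jq^j$.
\end{proof}

The identity (ii) is the analogue of Montague's dimension formula [Mo] in central charge $24$.

\begin{cor}\label{cor-positive}
One has $\rho>0$.
\end{cor}

\begin{proof}
The character $Z=T_1$ of $V$ is invariant under $SL_2(\bfZ)$ [Z], and $|T_g(iy)|\le Z(iy)$ for $y>0$. Letting $y\to0$, we get $\rho\ge0$ (cf. [M\"o]).

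Suppose that $\rho=0$. A vector of weight zero in $V(g)$ generates a Virasoro module that maps onto $\Vir$, so $b_{2m}\ge a_m$ for $0\le m\le k$. Since $\sigma_o(2m)=\sigma_o(m)$, Lemma \ref{lem-ident}(ii) forces $b_{2m}=a_m$ for these $m$, and $b_j=0$ for odd $j\ge1$. Then $T_g-Z$ is a modular function for $\Gamma_0(2)$ that vanishes at both cusps. Hence $T_g=Z$, and $g=1$, a contradiction.
\end{proof}

\subsection{Vectors of small weight and Fricke involutions}

\begin{prop}\label{prop-light}
Assume that $2\rho\in\bfZ$. Then
\begin{itemize}
\item[(i)] if $\sigma,\sigma'\in V(g)$ are orthogonal, non-isotropic primary vectors of weights $h$ and $h'$, then $h+h'\ge k+\frac32$, and equality is possible only for $\{h,h'\}=\{\frac32,k\}$;
\item[(ii)] if $k\le8$ and $k\ne3$, then $\rho>k/2$;
\item[(iii)] if $k=3$, then $\rho\ge\frac32$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We apply \S\ref{subsec-poly} to $U=V^+$ and claim that one may take $\nu=k+1$. If one of the vectors lies in $W^0$ and the other in $W^1$, then $N=V^-$, and all weights of $V^-$ exceed $k$. If they lie in the same module, then $N=V^+$. In this case the Virasoro commutation relations show that the component of $\calY_N(\sigma',x)\sigma$ in $\Vir$ is determined by its vacuum coefficient. That coefficient is a multiple of $(\sigma',\sigma)=0$, which proves the claim.

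By Corollaries \ref{cor-pair} and \ref{cor-positive}, $h+h'\ge k+\frac32$. In the case of equality $hh'=c/16=3k/2$, so $h$ and $h'$ are the roots of $(X-\frac32)(X-k)$.

(ii), (iii) The space $V(g)_\rho$ consists of primary vectors and contains a non-isotropic one. If $\rho\le k/2$, then $c\ge48\rho$ and $k+1>2\rho$. For $k\le8$ this contradicts Lemma \ref{lem-single}, unless $\rho=\frac32$ and $k=3$.
\end{proof}

\begin{defin}
The involution $g$ is called {\it Fricke} if $T_g(-1/2\tau)=T_g(\tau)$.
\end{defin}

\begin{theor}\label{theor-fricke}
If $k\ge2$ and $k\ne3$, then $V$ has no Fricke involution.
\end{theor}

\begin{proof}
Let $g$ be Fricke. Then $T_g^*=T_g$, and so
$$
\rho=\frac k2,\qquad \dim V(g)_{(k+n)/2}=P(n)\quad{\rm for}\ 0\le n\le k\ .
$$
For $k=2$ this contradicts Proposition \ref{prop-light}(ii).

Let $k\ge3$. The spaces of weights $h=\frac k2$ and $h'=\frac{k+3}2$ are one-dimensional. Both consist of primary vectors, since $P(1)=0$. One has $h+h'=k+\frac32$, and Proposition \ref{prop-light}(i) gives $h=\frac32$, that is, $k=3$.
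\end{proof}

\subsection{The trace of an involution}

Let $d_k=\dim V_{k+1}$. Write $j(\tau)-744=\sum_mc(m)q^m$. The product of $Z$ and the derivative of $j$ has zero constant term, so $d_k=\sum_{m=1}^k m\,c(m)a_m$. The table below lists these numbers, together with the bounds $R_k$ of the next proposition.
$$
\begin{array}{c|r|r|r|r}
k&B_k&\beta_k&d_k&R_k\\ \hline
2&1&-4096&42987520&0\\
3&5&33882&2593096794&1016922\\
4&3&-200428&81026609428&389396\\
5&13&950182&1668649484198&46301094\\
6&13&-3857042&25595802494318&555033966\\
7&29&13953933&314351227693965&3681610637\\
8&29&-46099180&3239272571639060&18752181524
\end{array}
$$

\begin{prop}\label{prop-trace}
Let $2\le k\le8$. Then $2\rho\in\bfZ$, and one of the following holds:
\begin{itemize}
\item[(a)] $t(g)\le R_k$;
\item[(b)] $k=3$, $\rho=\frac32$, $\dim V(g)_{3/2}=1$ and $t(g)=3724378$.
\end{itemize}
\end{prop}

\begin{proof}
In this range $1\le P(k)\le7$. Lemma \ref{lem-ident}(i) gives $2\rho\in\bfZ$. Since $b_0\ge0$, Lemma \ref{lem-ident}(ii) gives
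\begin{equation}\label{eq-budget}
\sum_{j\ge1}\sigma_o(j)b_j\le B_k\ .
\end{equation}
By Lemma \ref{lem-ident}(iii), we have to bound $S=\sum_{j\ge1}w_jb_j$. Put $m_j=\max_{i\le j}w_i/\sigma_o(i)$, so that
$$
m_1,\ldots,m_6\ =\ 1,\ 48,\ 225,\ 10496,\ 15105,\ 158256\ .
$$

Step 1. {\it The statement is true for $k=2$ and $k=3$.} Indeed, if $k=2$, then $b_j=0$ for $j\ge2$, by Proposition \ref{prop-light}(ii). Hence $S\le1$.

If $k=3$, then $b_j=0$ for $j\ge4$. If also $b_3=0$, then $S\le5m_2=240$, which gives (a). Otherwise $b_3\ge1$. The operator $L_{-1}$ is injective on $V(g)_{3/2}$, so $b_1\ge1$. Now (\ref{eq-budget}) forces $(b_1,b_2,b_3)=(1,0,1)$. Thus $S=901$, which gives (b).
\medskip

Step 2. {\it If $4\le k\le8$, then $b_j=0$ for $j\ge k$, $b_{k-1}\le1$, and $b_{k-1}b_{k-2}=0$.} Indeed, the first claim is Proposition \ref{prop-light}(ii). It implies that all vectors of weights $\frac{k+1}2$ and $\frac{k+2}2$ are primary. The other two claims then follow from Proposition \ref{prop-light}(i).
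\medskip

Step 3. {\it The statement is true for $4\le k\le8$.} Indeed, by Step 2 and (\ref{eq-budget}), there are two possibilities:
$$
b_{k-1}=0\ \ {\rm and}\ \ S\le B_km_{k-2};\qquad
b_{k-1}=1\ \ {\rm and}\ \ S\le w_{k-1}+(B_k-\sigma_o(k-1))m_{k-3}\ .
$$
The second one does not occur for $k=4$, because $\sigma_o(3)>B_4$. For $k=4,5,6,7,8$ we get, respectively,
$$
S\ \le\ 144,\quad 11072,\quad 136448,\quad 895424,\quad 4589424\ .
$$
The corresponding values of $\beta_k+4096S$ are the numbers $R_k$.
\end{proof}

\subsection{The Monster}

The Monster has two classes of involutions, $2A$ and $2B$. Its first fifteen irreducible characters are as follows [A], and all others have degree at least $8980616927734375$.
{\small
$$
\begin{array}{r|r|r||r|r|r}
i&\chi_i(1)&\chi_i(2A)&i&\chi_i(1)&\chi_i(2A)\\ \hline
1&1&1&9&36173193327999&1354188159\\
2&196883&4371&10&125510727015275&3215883115\\
3&21296876&91884&11&190292345709543&2814161895\\
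4&842609326&1139374&12&222879856734249&3864186921\\
5&18538750076&8507516&13&1044868466775133&9223504989\\
6&19360062527&9362495&14&1109944460516150&9697078070\\
7&293553734298&53981850&15&2374124840062976&22509162496\\
8&3879214937598&337044990&&&
\end{array}
$$}
The values of $\chi_1,\chi_2,\chi_3,\chi_4$ on $2B$ are $1$, $275$, $-2324$, $12974$. There are commuting elements of class $2A$ whose product is of class $2B$ [C].

\begin{theor}\label{theor-monster}
If $2\le k\le8$, the Monster does not act nontrivially on an extremal vertex operator algebra of central charge $24k$.
\end{theor}

\begin{proof}
Suppose that it does. The action is faithful, since $\bfM$ is simple.
\medskip

Step 1. {\it One has $k=3$, and every $g\in2A$ satisfies (b) of Proposition \ref{prop-trace}.} Indeed, the irreducible constituents of $V_{k+1}$ have degree at most $d_k$. Let $\chi_i$ be the character of degree at most $d_k$ for which $\chi_i(2A)/\chi_i(1)$ is smallest. Then $t(g)\ge d_k\,\chi_i(2A)/\chi_i(1)$, and the tables give
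$$
\begin{array}{c|ccccccc}
k&2&3&4&5&6&7&8\\ \hline
i&3&4&5&7&8&11&14\\
t(g)>&1.8\cdot10^5&3.5\cdot10^6&3.7\cdot10^7&3\cdot10^8&2.2\cdot10^9&4.6\cdot10^9&2.8\cdot10^{10}
\end{array}
$$
In each case $t(g)>R_k$, so (a) fails.
\medskip

Step 2. {\it One has $\rho(x)\ge3$ for $x\in2B$.} Indeed, the character of $V_4$ is $\sum_{i=1}^4n_i\chi_i$, with $n_4\le3$. Its value is $2593096794$ at the identity and $3724378$ on $2A$. If $n_4\le2$, the value on $2A$ would be at least
$$
2\chi_4(2A)+\left(d_3-2\chi_4(1)\right)\frac{\chi_3(2A)}{\chi_3(1)}>6\cdot10^6\ .
$$
Hence $n_4=3$. Subtracting the two values and dividing by $4096$, we get
$$
47n_2+5177n_3=15860\ .
$$
Thus $n_3\le3$ and $7n_3\equiv21\pmod{47}$. It follows that $n_3=3$, $n_2=7$ and $n_1=7$. Therefore
$$
t(x)=7+7\cdot275-3\cdot2324+3\cdot12974=33882=\beta_3\ .
$$
By Lemma \ref{lem-ident}(iii), applied to $x$, the module $V(x)$ has no vector of weight less than $3$.
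\medskip

Step 3. {\it Steps 1 and 2 are incompatible.} Indeed, choose commuting $g,g'\in2A$ with $gg'\in2B$, and let $K=\langle g,g'\rangle$ and $U=V^K$. Let $\sigma$ and $\sigma'$ span $V(g)_{3/2}$ and $V(g')_{3/2}$. Let $M$ and $M'$ be the irreducible $U$-submodules that contain them. By (O.3), these are simple currents.

The contragredient of $M$ is a summand of $V(g)$ of lowest weight $\frac32$, and so it is isomorphic to $M$. Its lowest weight space is one-dimensional, so $(\sigma,\sigma)\ne0$. The same holds for $M'$ and $\sigma'$.

By (O.3), $N=M'\boxtimes M$ is a summand of $V(gg')$. By Step 2, its lowest weight $\nu\in\frac12\bfZ$ is at least $3$. Hence $s=\frac32+\frac32-\nu\le0$, which contradicts Corollary \ref{cor-pair}.
\end{proof}

For $g\in\bfM$, let $\Gamma_g$ be the genus zero group attached to $g$ by Conway and Norton [CN].

\begin{cor}\label{cor-moonshine}
For no $k\ge2$ is there an extremal vertex operator algebra of central charge $24k$ with a nontrivial action of $\bfM$ such that $T_g$ is $\Gamma_g$-invariant for $g\in2A$.
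\end{cor}

\begin{proof}
For $g\in2A$ the group $\Gamma_g$ contains $\tau\mapsto-1/2\tau$. The statement follows from Theorem \ref{theor-fricke} if $k\ne3$, and from Theorem \ref{theor-monster} if $k=3$.
\end{proof}

By the replication formulas [CN], [Bo], the twisted Hecke transforms of the moonshine function of $g$ are polynomials in that function. The corollary therefore applies to the Hecke candidates mentioned in the introduction.

\begin{rem}
The proof of Theorem \ref{theor-monster} does not extend to $k=9$ as it stands. The number $P(9)=8$ no longer forces $2\rho\in\bfZ$, and Lemma \ref{lem-single} does not cover $h=\frac92$. Also, $d_9$ exceeds the degree of $\chi_{16}$, which is negative on $2A$.
\end{rem}

\end{document}
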